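# Affine braids and the simple modules of the category $\mathcal O$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper determines exactly when the Orellana–Ram functors, from the category $\mathcal O$ to representations of the affine braid group, preserve simplicity. We turn the question into one about generators of an algebra of polynomial covariants. No highest weight appears in that algebra, so singular, nonintegral and infinite dimensional modules are all treated at once.

Let $\mathfrak g$ be a simple complex Lie algebra and let $V$ be a nontrivial finite dimensional simple module. Orellana and Ram [OR] let the affine braid group $\tilde{\mathcal B}_k$ act on $M\otimes V^{\otimes k}$ by $R$-matrices. For an integrally dominant weight $\lambda$ they define
$$F_\lambda(M)=\mathrm{Hom}_{U_h\mathfrak g}(M(\lambda),M\otimes V^{\otimes k}),\qquad \mathcal M^{\lambda/\mu}=F_\lambda(M(\mu)),\qquad \mathcal L^{\lambda/\mu}=F_\lambda(L(\mu)).$$
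They show that the modules $\mathcal M$ are filtered by the modules $\mathcal L$, with Kazhdan–Lusztig multiplicities. These are decomposition numbers only if the nonzero $\mathcal L$ are simple and distinct. In [OR], simplicity is available when $V$ is the vector representation: for all $\mu$ in type A, following Suzuki, and for finite dimensional $L(\mu)$ in types B and C.

Consider the following pairs $(\mathfrak g,V)$:

- **(I)** $\mathfrak{sl}_n$, $\mathfrak{so}_{2n+1}$ or $\mathfrak{sp}_{2n}$ with the vector representation or its dual; $\mathfrak{sl}_2$ with any $V$; $G_2$ with $\dim V=7$.
- **(II)** $\mathfrak{so}_{2n+1}$, $n\ge3$, with the spin representation.

We prove the following.

(a) All the $\mathcal L^{\lambda/\mu}$ are simple or zero **if and only if** $(\mathfrak g,V)$ is in (I) or (II). Every other pair has a counterexample with $k\le2$ and $L(\mu)$ finite dimensional (Theorem 5.1).

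(b) For these pairs, the Jantzen layers of $\mathcal M^{\lambda/\mu}$ are semisimple and the Kazhdan–Lusztig polynomials give their composition multiplicities (Corollary 5.4).

(c) For the pairs (I), the affine braid group generates $\mathrm{End}_{U_h\mathfrak g}(M\otimes V^{\otimes k})$ for every Verma module $M$. We characterize the highest weight modules $M$ for which this holds (Theorem 5.6).

(d) The classification (a) also holds for integral weights at every complex $q$ that is not a root of unity (Theorem 6.2).

The list in (a) corrects the necessary condition in [OR, Prop. 4.8a], which leaves out the spin modules and the higher $\mathfrak{sl}_2$ modules. The argument there requires $X^{\varepsilon_1}$ to separate the summands of $L(\mu)\otimes V$. This is needed for (c), but not for (a).

The model for (a) and (b) is the type A theory of Arakawa and Suzuki [AS], [Su]. The pairs (I) are the strongly multiplicity free modules of Lehrer and Zhang [LZ], who proved the surjectivity in (c) for trivial $M$. Martirosyan and Wenzl [MW] proved it for $G_2$ and finite dimensional $M$. Iohara, Lehrer and Zhang [ILZ] treated projective Verma modules for $\mathfrak{sl}_2$ with $\dim V=2$. For vector representations and certain parabolic Verma modules, dualities and decomposition numbers for the degenerate algebras appear in [BK], [ES], [RS] and [GR].

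In our approach the vector representations follow quickly from classical invariant theory. The main new work is $G_2$, the converse in (a), and the passage to numerical $q$.

## 2. Preliminaries

Let $G$ be the simply connected group of $\mathfrak g$, $W$ the Weyl group, and $P\supseteq Q$ the weight and root lattices. Let $P^+$ be the set of dominant integral weights. Long roots have square length 2, and $c(\mu)=\langle\mu,\mu+2\rho\rangle$. The dot action is $w\circ\mu=w(\mu+\rho)-\rho$.

A weight $\lambda\in\mathfrak h^*$ is *integrally dominant* if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all $\alpha>0$. In that case $M(\lambda)$ is projective. See [Hu] for this and other standard facts about $\mathcal O$. Throughout, $\lambda$ is integrally dominant, $k\ge1$, and $E=V^{\otimes k}$.

*The braid action*

The group $\tilde{\mathcal B}_k$ has generators $T_1,\dots,T_{k-1}$ and $X^{\varepsilon_1}$. They act on $M\otimes E$ by $\check R_{VV}$ on adjacent factors and by $\check R_{VM}\check R_{MV}$, respectively [OR, Prop. 3.5].

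Until Section 6, $h$ is a formal variable. Fix an algebra isomorphism $U_h\mathfrak g\cong U\mathfrak g[[h]]$ that is the identity on $\mathfrak h$ and modulo $h$. For $M\in\mathcal O$ it makes $M[[h]]$ a $U_h\mathfrak g$-module, again denoted $M$. Spaces of homomorphisms are extended to the field $K=\mathbb C((h))$. Put
$$F^0_\lambda(M)=\mathrm{Hom}_{\mathfrak g}(M(\lambda),M\otimes E),\qquad A=(U\mathfrak g\otimes\mathrm{End}\,E)^{\mathfrak g}.$$

Number the tensor factors $0,\dots,k$. Let $\Omega_{ij}$ be the Casimir tensor in the factors $i,j$, and let $s_i$, for $i\ge1$, exchange the factors $i$ and $i+1$. Let $B\subseteq A$ be the subalgebra generated by the $s_i$ and the $\Omega_{ij}$; compare [DRV]. The center of $U\mathfrak g$ gives two central subalgebras $Z$ and $Z'$ of $A$, through $z\otimes1$ and $\Delta(z)$.

**Lemma 2.1.** *There are identifications*
$$\mathrm{End}_{U_h\mathfrak g}(M\otimes E)=K\otimes\mathrm{End}_{\mathfrak g}(M\otimes E),\qquad F_\lambda(M)=K\otimes F_\lambda^0(M),$$
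*under which $K\tilde{\mathcal B}_k$ and $K\otimes B$ have the same image.*

*Proof.* By Drinfeld's theorem ([Dr], [Ka, Ch. XIX]), $U_h\mathfrak g$ is a twist of $U\mathfrak g[[h]]$ equipped with the $R$-matrix $e^{h\Omega/2}$ and the Knizhnik–Zamolodchikov (KZ) associator. The twist gives the identifications. Under them
$$X^{\varepsilon_1}=e^{h\Omega_{01}},\qquad T_i=\Psi_i^{-1}s_i\,e^{h\Omega_{i,i+1}/2}\,\Psi_i,\qquad \Psi_i\in1+h^2B[[h]].$$
This proves one inclusion. The elements $T_i$, $(T_i^2-1)/h$ and $(X^{\varepsilon_1}-1)/h$ reduce modulo $h$ to $s_i$, $\Omega_{i,i+1}$ and $\Omega_{01}$, which generate $B$. The image of $B$ is finite dimensional, so Nakayama's lemma gives the other inclusion. ∎

*The action of $A$*

Let $\mathcal F(M)$ be the $\mathrm{ad}\,\mathfrak g$-finite part of $\mathrm{End}_{\mathbb C}M$. Then $\mathrm{End}_{\mathfrak g}(M\otimes E)=(\mathcal F(M)\otimes\mathrm{End}\,E)^{\mathfrak g}$. By complete reducibility,
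$$\mathrm{coker}\big(A\to\mathrm{End}_{\mathfrak g}(M\otimes E)\big)=\big(\mathrm{coker}(U\mathfrak g\to\mathcal F(M))\otimes\mathrm{End}\,E\big)^{\mathfrak g}.\tag{2.2}$$
The map $U\mathfrak g\to\mathcal F(M)$ is onto if $M$ is a Verma module or a quotient of a projective Verma module [Jz1, 6.9 and 7.25].

**Lemma 2.3.** *For fixed $\lambda$, the nonzero $F^0_\lambda(L(\mu))$ are simple and pairwise nonisomorphic $A$-modules.*

*Proof.* We have $F^0_\lambda=\mathrm{Hom}_{\mathfrak g}(\mathsf P,-)$, where $\mathsf P=M(\lambda)\otimes E^*$ is projective. So the assertion holds with $\mathrm{End}(\mathsf P)$ in place of $A$.

The algebra $A$ is the endomorphism algebra of the functor $-\otimes E$ on all $\mathfrak g$-modules. Adjunction identifies it with the opposite of the corresponding algebra for $E^*$. By (2.2), the latter algebra maps onto $\mathrm{End}(\mathsf P)$. ∎

*Covariants*

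Identify $S\mathfrak g$ with $\mathbb C[\mathfrak g]$ and put $I=\mathbb C[\mathfrak g]^G$. Filter $A$ by the degree in $U\mathfrak g$. The associated graded algebra $\mathcal A=\bigoplus_d\mathcal A^d$ consists of the equivariant polynomial maps $\mathfrak g\to\mathrm{End}\,E$.

The symbol of $\Omega_{0i}$ is the map $x_i$ sending $x\in\mathfrak g$ to its action on the $i$th factor. Suppose a central element $z$ has symbol $p\in I$. Then $z\otimes1$ and $\Delta(z)$ both have symbol $p$. The symbol of their difference sends $x$ to the action of the gradient $\nabla p(x)\in\mathfrak g$ on $E$.

We use two published results.

- **Kostant** [Ko]. Let $(e,H,f)$ be a principal $\mathfrak{sl}_2$ triple and let $N$ be a finite dimensional module for the adjoint group. The equivariant polynomial maps $\mathfrak g\to N$ form a free $I$-module. Evaluation at $e$ identifies its quotient by the positive degree invariants with $N^{\mathfrak g^e}$. Degree $d$ corresponds to $H$-weight $2d$.
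- **Lehrer–Zhang** [LZ]. For the pairs (I), $\mathcal A^0=\mathrm{End}_{\mathfrak g}E$ is generated by the $s_i$ and the $\Omega_{ij}$ with $i,j\ge1$.

For $\mu,\kappa\in P^+$, let $\mathcal A(\mu,\kappa)$ be the graded space of equivariant polynomial maps $\mathfrak g\to\mathrm{Hom}(L(\mu),L(\kappa))$. Let $\Lambda$ be the set of highest weights of the simple summands of $E$.

For $\mu,\kappa\in\Lambda$, call an element of $\mathcal A(\mu,\kappa)$ *decomposable* if it is an $I$-linear combination of composites of elements of degree $\le1$, with all intermediate weights in $\Lambda$. If all elements are decomposable, then $I$, $\mathcal A^0$ and $\mathcal A^1$ generate $\mathcal A$.

## 3. Generators for the algebra $A$

**Theorem 3.1.** *For the pairs* (I), $A=ZB=Z'B$. *For the pairs* (II), $A=ZZ'B$.

For the pairs (I), the Lehrer–Zhang theorem and induction on the filtration reduce this to the statement
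$$\mathcal A\text{ is generated by }I,\ \mathcal A^0\text{ and }x_1,\dots,x_k.\tag{3.2}$$
The case $G_2$ is treated in Section 4, and the other cases here.

*Vector representations*

Scalars act trivially on $\mathfrak g$ and on $\mathrm{End}\,E$, and $O_{2n+1}=SO_{2n+1}\times\{\pm1\}$. So we may take invariants for $GL(V)$, $O(V)$ or $Sp(V)$. Also, $\mathfrak g$ is a direct summand of $V\otimes V^*$.

By polarization and the first fundamental theorem, $\mathcal A$ is spanned by pairing diagrams with powers of $x$ on their strands. A closed strand gives $\mathrm{tr}(x^r)\in I$. On any other strand the power of $x$ can be moved to one end. Hence $\mathcal A$ is spanned over $I$ by the elements
$$x_1^{a_1}\cdots x_k^{a_k}\,D\,x_1^{b_1}\cdots x_k^{b_k},\qquad D\in\mathcal A^0.$$
This proves (3.2).

*The modules for $\mathfrak{sl}_2$*

Identify $P^+$ with $\mathbb Z_{\ge0}$. The space $\mathcal A^1(m,m')$ has dimension at most one, and vanishes unless $m'-m\in\{0,\pm2\}$. For $m\in\Lambda$, a component of $\sum_i x_i$ spans $\mathcal A^1(m,m)$.

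Suppose $m\in\Lambda$ is not the largest element. Write $E=E'\oplus E''$, where $E'$ is the sum of the summands of highest weight $\le m$. Since $E$ is simple for $\mathfrak g^{\oplus k}$, neither $E'$ nor $E''$ is stable under all the $x_i$. Therefore $m+2\in\Lambda$, and components of the $x_i$ span $\mathcal A^1(m,m+2)$ and $\mathcal A^1(m+2,m)$. Thus $\mathcal A^1=\sum_i\mathcal A^0x_i\mathcal A^0$.

Now evaluate at $e$, and write $L(m)=\mathbb C[e]/(e^{m+1})$. Up to scalars, the degree one elements become:

- multiplication by $e$;
- the injection $L(m)\to L(m+2)$ with $1\mapsto e^2$;
- the surjection $L(m+2)\to L(m)$ with $1\mapsto1$.

For $m,m'\in\Lambda$, every $\mathbb C[e]$-linear map $L(m)\to L(m')$ is a polynomial in $e$ times a composite of these injections or of these surjections. By Kostant's theorem every element is decomposable, and (3.2) follows.

*Spin representations*

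The argument is a graded form of the relation between Clifford algebras and twisted Yangians used in [KN].

Put $N=2n+1$. Let $\gamma_1,\dots,\gamma_N\in\mathrm{End}\,V$ satisfy $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, with $x\in\mathfrak{so}_N$ acting by $\frac14\sum x_{ab}\gamma_a\gamma_b$. Let $C_k$ be the algebra generated by anticommuting involutions $\eta_1,\dots,\eta_k$. The elements
$$\psi_{ai}=\gamma_a^{(i)}\otimes\eta_i\in\mathrm{End}\,E\otimes C_k$$
satisfy the Clifford relations. They generate this algebra, since $\psi_{1i}\cdots\psi_{Ni}$ is a nonzero multiple of $\eta_i$. By dimension, $\mathrm{End}\,E\otimes C_k$ is the Clifford algebra of $\mathbb C^N\otimes\mathbb C^k$. The subalgebra $\mathrm{End}\,E\otimes1$ is even, so $\mathcal A\otimes1$ consists of $O_N$-equivariant maps.

For a $k\times k$ matrix $Y$ with $Y^t=(-1)^{r+1}Y$, put
$$\pi_r(Y)=\tfrac14\sum_{a,b,i,j}(x^r)_{ab}\,Y_{ij}\,\psi_{ai}\psi_{bj}.$$
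This is the spin image of the skew matrix $x^r\otimes Y$. Hence
$$[\pi_r(Y),\pi_{r'}(Y')]=\pi_{r+r'}([Y,Y']).$$
Apply the first fundamental theorem for $O_N$ to $\mathbb C[\mathfrak g]\otimes\bigwedge(\mathbb C^N\otimes\mathbb C^k)$. It shows that $I$ and the $\pi_r(Y)$ generate all $O_N$-equivariant polynomial maps from $\mathfrak g$ to the Clifford algebra.

Let $\mathcal A'\subseteq\mathcal A$ be the associated graded algebra of $ZZ'B$, and let $e_{ij}$ denote matrix units. The algebra $\mathcal A'\otimes C_k$ contains the following elements.

1. The elements $\pi_1(e_{ii})=x_i$.
2. The elements $\pi_r(1)$ for odd $r$, since $x^r$ is proportional to $\nabla\,\mathrm{tr}(x^{r+1})$.
3. The elements $\pi_0(e_{ij}-e_{ji})=\frac12\sum_a\gamma_a^{(i)}\gamma_a^{(j)}\otimes\eta_i\eta_j$. Indeed, $V\otimes V=\bigoplus_{m=0}^n\bigwedge^m\mathbb C^N$ has the distinct Casimir values $m(N-m)$. So every invariant operator on $V\otimes V$ is a polynomial in $\Omega$.

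For $i\ne j$ we have
$$[e_{ii},e_{ij}\pm e_{ji}]=e_{ij}\mp e_{ji},\qquad [e_{ij}-e_{ji},e_{ij}+e_{ji}]=2(e_{ii}-e_{jj}).$$
By induction on $r$, all the $\pi_r(Y)$ lie in $\mathcal A'\otimes C_k$. Hence $\mathcal A\otimes1\subseteq\mathcal A'\otimes C_k$. This gives $\mathcal A=\mathcal A'$ and $A=ZZ'B$.

## 4. The seven dimensional module for $G_2$

*Covariants that kill a highest weight vector*

In this subsection $\mathfrak g$ is arbitrary. We use the Koszul complex method of [Wy, Ch. 5]; compare also [Br].

Let $0\ne\mu\in P^+$. Let $P_\mu\subseteq G$ be the stabilizer of the highest weight line $\mathbb Cv_\mu$, with Lie algebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$. For a $P_\mu$-module $N$, let $H^i(N)$ be the cohomology of the bundle on $G/P_\mu$ with fibre $N\otimes\mathbb C_{-\mu}$. Thus $H^0(\mathbb C)=L(\mu)^*$.

Pull back to the flag variety, filter by line bundles, and apply Bott's theorem [Bt]. If $L(\sigma)^*$ occurs in $H^i(N)$, we obtain
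$$w(\sigma+\rho)=\mu+\rho-\eta\quad\text{for a weight $\eta$ of $N$ and some $w\in W$ of length }i.\tag{4.1}$$

**Lemma 4.2.** *Let $\Gamma=\bigoplus_d H^0(S^d(\mathfrak g/\mathfrak u))$, and let $J$ be the kernel of $S\mathfrak g\otimes L(\mu)^*\to\Gamma$. For $d\ge1$,*
$$(J/\mathfrak gJ)_d\cong H^{d-1}(\textstyle\bigwedge^d\mathfrak u).$$
*Every constituent $L(\sigma)^*$ of this module has $\sigma<\mu$.*

*Proof.* First take $N=\bigwedge^d\mathfrak u$ in (4.1). Then $\rho-\eta$ is a weight of $L(\rho)$, so
$$\sigma+\rho=w^{-1}\mu+w^{-1}(\rho-\eta)\le\mu+\rho.$$
Equality would give $w\mu=\mu$ and $\eta=\rho-w\rho$, contradicting $\langle\eta,\mu\rangle>0$. Hence $\sigma<\mu$, and so $|\sigma|<|\mu|$.

Next take $N=S^d(\mathfrak g/\mathfrak u)$. Then $\langle\eta,\mu\rangle\le0$, so $\langle w\sigma,\mu\rangle\ge|\mu|^2$ and $|\sigma|\ge|\mu|$. Therefore $H^*(\bigwedge^d\mathfrak u)$ and $H^*(S^d(\mathfrak g/\mathfrak u))$ have no common constituent.

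Consider the exact sequence
$$0\to\textstyle\bigwedge^d\mathfrak u\to\bigwedge^d\mathfrak g\to\bigwedge^{d-1}\mathfrak g\otimes S^1(\mathfrak g/\mathfrak u)\to\cdots\to S^d(\mathfrak g/\mathfrak u)\to0.$$
Assume inductively that $S^j(\mathfrak g/\mathfrak u)$ has no higher cohomology for $j<d$. Then $H^i(S^d(\mathfrak g/\mathfrak u))\cong H^{i+d}(\bigwedge^d\mathfrak u)$ for $i>0$, so both vanish. Thus the sequence is an acyclic resolution of $\bigwedge^d\mathfrak u$.

The global sections of this resolution form the degree $d$ part of the Koszul complex of $\Gamma$. Hence
$$\mathrm{Tor}_i^{S\mathfrak g}(\Gamma,\mathbb C)_d\cong H^{d-i}(\textstyle\bigwedge^d\mathfrak u).$$
For $i=0$ the left side is a quotient of $\Gamma_d$, so it is zero. Thus $\Gamma_0$ generates $\Gamma$, and $J/\mathfrak gJ=\mathrm{Tor}_1^{S\mathfrak g}(\Gamma,\mathbb C)$. ∎

By Frobenius reciprocity, an element $\phi\in\mathcal A(\mu,\kappa)$ lies in $(J\otimes L(\kappa))^G$ exactly when $\phi(x)v_\mu=0$ for all $x\in\mathfrak p$. Choose a graded $G$-stable complement to $\mathfrak gJ$ in $J$ and take invariants. Every such $\phi$ is then a sum of composites
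$$\phi'\circ\psi,\qquad \psi\in\mathcal A^d(\mu,\sigma),\quad \phi'\in\mathcal A(\sigma,\kappa),\quad d\ge1,\quad L(\sigma)^*\subseteq H^{d-1}(\textstyle\bigwedge^d\mathfrak u).\tag{4.3}$$

*Degrees one and two*

Now let $\mathfrak g$ be of type $G_2$ and let $V=L(\omega_1)$. The element $e$ has a single Jordan block on $V$, so Kostant's theorem gives (3.2) for $k=1$. Assume $k\ge2$.

Write $(a,b)$ for $a\omega_1+b\omega_2$. The positive roots, in angular order, are
$$\beta_1=(2,-1),\quad\beta_2=(3,-1),\quad\beta_3=(1,0),\quad\beta_4=(0,1),\quad\beta_5=(-1,1),\quad\beta_6=(-3,2).$$
We have
$$\Lambda=\{(a,b)\in P^+: a+2b\le k\}.$$
One inclusion holds because $\beta_4^\vee=a+2b$ is at most 1 on the weights of $V$. The other follows from $V\otimes V=L(0)\oplus V\oplus L(\omega_2)\oplus L(2\omega_1)$ by taking products of highest weight vectors. In particular, a dominant weight below an element of $\Lambda$ lies in $\Lambda$.

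**Lemma 4.4.** $\mathcal A^1=\sum_i(x_i\mathcal A^0+\mathcal A^0x_i)$.

*Proof.* By Schwarz [Sc], the invariant multilinear forms on $V$ are spanned by products of three basic forms: the inner product, an alternating 3-form and an alternating 4-form.

Let $(e_a)$ be an orthonormal basis of $V$. Since $\mathfrak g$ is a summand of $V\otimes V$, the space $\mathcal A^1$ is spanned by the forms
$$\sum_a\Pi(xe_a,e_a,v_1,\dots,v_{2k}),$$
where $\Pi$ is a product of basic forms.

If $xe_a$ and $e_a$ lie in different factors, invariance of the factor containing $xe_a$ moves $x$ onto its other arguments. If they lie in the same factor, that factor gives an equivariant linear map $\mathfrak g\to V^{\otimes j}$ with $j\le2$. Such a map is zero or a multiple of $(xv,v')$. In both cases $x$ ends up acting on the $v_i$, and this is left or right multiplication by elements $\pm x_j$. ∎

The proof of the next lemma is an algebraic version of a Weitzenböck formula.

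**Lemma 4.5.** *For $\mu,\kappa\in\Lambda$, every element of $\mathcal A^2(\mu,\kappa)$ is decomposable.*

*Proof.* Let $T=\mathrm{Hom}_G(L(\mu)\otimes\mathfrak g\otimes\mathfrak g,L(\kappa))$, with the Hermitian product coming from the compact form of $G$. The flip $s$ of the two copies of $\mathfrak g$ is unitary, and $\mathcal A^2(\mu,\kappa)=T^s$. The Casimir operators of the three pairs of factors are self-adjoint. Since $c(\omega_2)=8$, they satisfy
$$C_{01}+C_{02}+C_{12}=c(\mu)+c(\kappa)+16,\qquad C_{02}=sC_{01}s.$$
The isotypic components of $L(\mu)\otimes\mathfrak g$ give an orthogonal decomposition $T=\bigoplus_\sigma T_\sigma$. Here $C_{01}=c(\sigma)$ on $T_\sigma$, and
$$(1+s)T_\sigma=\mathcal A^1(\sigma,\kappa)\circ\mathcal A^1(\mu,\sigma).$$

Suppose a unit vector $\phi\in T^s$ is orthogonal to the decomposable elements. Then $\phi\in\bigoplus_{\sigma\notin\Lambda}T_\sigma$. It is also orthogonal to $\ker C_{12}$, which consists of multiples of the quadratic invariant. Now $S^2\mathfrak g=L(0)\oplus L(2\omega_1)\oplus L(2\omega_2)$, with Casimir values $0$, $28/3$ and $20$. So $\langle C_{12}\phi,\phi\rangle\ge28/3$, and therefore
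$$\langle C_{01}\phi,\phi\rangle\le\tfrac12\big(c(\mu)+c(\kappa)\big)+\tfrac{10}3.$$

On the other hand, let $\sigma\notin\Lambda$ with $T_\sigma\ne0$. Then $\sigma=\mu+\beta_i$ for some $2\le i\le6$, and
$$c(\sigma)-c(\mu)=2\langle\mu,\beta_i\rangle+c(\beta_i).$$
For $i=2,\dots,6$ the values of $c(\beta_i)$ are $6,\ 4,\ 8,\ 10/3,\ 4$. If $i=5$, dominance of $\sigma$ forces $\mu\ne0$, so $\langle\mu,\beta_5\rangle>0$. Thus $c(\sigma)>c(\mu)+10/3$ in every case. In the same way $c(\sigma)>c(\kappa)+10/3$. This contradicts the upper bound. ∎

*Higher degrees*

**Lemma 4.6.** *Suppose $\mu\ne0$, $d\ge3$, and $L(\sigma)^*$ occurs in $H^{d-1}(\bigwedge^d\mathfrak u)$. Then $\sigma=0$, and either $\mu=\omega_1$, or $\mu=\omega_2$ and $d=3$. In these cases every element of $\mathcal A^d(\mu,0)$ is decomposable.*

*Proof.* Let $\mu=(a,b)$. By (4.1) there is a set $S$ of $d$ roots of $\mathfrak u$ such that $\xi=\mu+\rho-\sum_{\beta\in S}\beta$ is conjugate to $\sigma+\rho$, and
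$$D=\{i:\langle\xi,\beta_i^\vee\rangle<0\}$$
is an initial or final segment of $\{1,\dots,6\}$ of size $d-1$. Note that $\beta_6\notin S$ if $b=0$, and $\beta_1\notin S$ if $a=0$. We use the following pairings.

| | $\beta_1$ | $\beta_2$ | $\beta_3$ | $\beta_4$ | $\beta_5$ | $\beta_6$ | $\mu+\rho$ |
|---|---|---|---|---|---|---|---|
| $\beta_2^\vee$ | 1 | 2 | 1 | 1 | 0 | −1 | $a+b+2$ |
| $\beta_3^\vee$ | 1 | 3 | 2 | 3 | 1 | 0 | $2a+3b+5$ |
| $\beta_4^\vee$ | 0 | 1 | 1 | 2 | 1 | 1 | $a+2b+3$ |
| $\beta_5^\vee$ | −1 | 0 | 1 | 3 | 2 | 3 | $a+3b+4$ |

- If $D=\{1,2\}$, then $a+b+2<4$.
- If $D=\{1,2,3\}$, then $2a+3b+5<9$.
- If $D=\{5,6\}$, then $a+3b+4<8$, and $a+4<6$ when $b=0$.
- Otherwise $4\in D$. Then $a+2b+3<6$, and $a+3<5$ when $b=0$.

In every case $\mu$ is $\omega_1$ or $\omega_2$. If $\mu=\omega_1$, then $\sigma<\mu$ gives $\sigma=0$. If $\mu=\omega_2$, then $\xi$ is $(1,-1)$ plus at most two distinct roots among $\beta_2,\dots,\beta_6$. Only two of these sixteen weights are regular, namely $(5,-2)$ and $(4,-1)$. Both have $d=3$ and are conjugate to $\rho$. This proves the first assertion.

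All finite dimensional modules are self-dual, so transposition identifies $\mathcal A(\mu,0)$ with $\mathcal A(0,\mu)$. It preserves decomposability. By Kostant's theorem, $\mathcal A(0,\omega_2)$ has generators of degrees 1 and 5. This settles $\omega_2$.

The module $\mathcal A(0,\omega_1)$ has a single generator, of degree 3. Consider the decomposable composite
$$L(0)\longrightarrow V\otimes V\xrightarrow{\ (x\otimes1)^3\ }V\otimes V\longrightarrow V.$$
Up to a nonzero scalar it is the $V$-component of $x^3\in\mathfrak{so}_7=\mathfrak g\oplus V$, so it suffices to find $x$ with $x^3\notin\mathfrak g$. An element $x\in\mathfrak h$ has eigenvalues $0,\pm t_1,\pm t_2,\pm t_3$ with $t_1+t_2+t_3=0$. If $x^3\in\mathfrak g$, then $x^3\in\mathfrak h$, and so $3t_1t_2t_3=t_1^3+t_2^3+t_3^3=0$. This fails for general $x$. ∎

**Proposition 4.7.** *For $\mu,\kappa\in\Lambda$, every homogeneous $\phi\in\mathcal A(\mu,\kappa)$ is decomposable.*

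*Proof.* We use induction on the degree. After transposing we may assume $|\kappa|\le|\mu|$. If $\mu=0$ then $\phi\in I$, so assume $\mu\ne0$.

The function $x\mapsto\phi(x)v_\mu$ on $\mathfrak p=\mathfrak u^\perp$ is a vector of weight $\mu$ in $S(\mathfrak g/\mathfrak u)\otimes L(\kappa)$. The weights of $\mathfrak g/\mathfrak u$ pair nonpositively with $\mu$, with equality only on $\mathfrak l$. The weights of $L(\kappa)$ have length at most $|\mu|$. So the function vanishes unless $\kappa=\mu$.

If $\kappa=\mu$, the function equals $f_\phi(x)v_\mu$. Here $\phi\mapsto f_\phi$ is a graded algebra homomorphism $\mathcal A(\mu,\mu)\to\mathbb C[\mathfrak l]^{\mathfrak l}$. It is injective in degree one, since $L(\mu)^*$ does not occur in $J_1$. The multiplicity of $L(\mu)$ in $L(\mu)\otimes\mathfrak g$ is the number of nonzero coordinates of $\mu$ (see [OR, Prop. 4.3e]). This is the dimension of the center of $\mathfrak l$, so the homomorphism is bijective in degree one.

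Since $\mathfrak l$ is $\mathfrak h$ or $\mathfrak{gl}_2$, its invariants are generated by the linear ones and the restriction of $\langle x,x\rangle$. After subtracting a decomposable element we may therefore assume $f_\phi=0$.

In either case (4.3) now applies, and each $\sigma$ there lies in $\Lambda$. Each $\psi$ is decomposable by Lemmas 4.5 and 4.6. Each $\phi'$ is decomposable by induction. ∎

Proposition 4.7 and Lemma 4.4 give (3.2) for $G_2$. This completes the proof of Theorem 3.1.

## 5. The $\tilde{\mathcal B}_k$-modules $\mathcal L^{\lambda/\mu}$ and $\mathcal M^{\lambda/\mu}$

**Theorem 5.1.** *The following are equivalent.*

(a) *$\mathcal L^{\lambda/\mu}$ is absolutely simple or zero for all $k$, all integrally dominant $\lambda$ and all $\mu\in\mathfrak h^*$.*

(b) *$\mathcal L^{\lambda/\mu}$ is simple or zero for $k\le2$ and all $\lambda,\mu\in P^+$.*

(c) *The pair $(\mathfrak g,V)$ is in* (I) *or* (II).

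The implication (b) ⇒ (c) needs two lemmas. Call $\mu\in P^+$ *deep* if it is sufficiently far from all walls. For deep $\mu$ we have $L(\mu)\otimes E\cong\bigoplus_\tau L(\mu+\tau)\otimes E_\tau$. Taking the coefficient of $v_\mu$ gives an isomorphism $F^0_{\mu+\tau}(L(\mu))\cong E_\tau$ of $\mathrm{End}_{\mathfrak g}E$-modules.

**Lemma 5.2.** *Let $\gamma,\gamma'\in P$, with $\gamma-\gamma'$ not a scalar multiple of a root. Suppose $|u+\gamma|=|u+\gamma'|$ for some $u\in P$. Then there are $w\in W$ and a deep $\mu$ with $c(\mu+w\gamma)=c(\mu+w\gamma')$.*

*Proof.* The rational hyperplane $(\gamma-\gamma')^\perp$ is not a wall, so it contains a regular integral weight. Add a large multiple of this weight to $u$. Then choose $w$ with $wu$ dominant, and put $\mu=wu-\rho$. ∎

The next lemma concerns two-strand representations of the kind studied in [MW, §1].

**Lemma 5.3.** *Let $\gamma,\gamma'$ be weights of $V$ satisfying the hypotheses of Lemma 5.2, and put $\tau=\gamma+\gamma'$. Suppose that on $(V\otimes V)_\tau$ we have*
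$$\Omega=a+bs+R,$$
*where $a,b\in\mathbb C$, $s$ is the flip, and the image of $R$ lies in an $s$-stable line $\mathbb Cv$. Then some $\mathcal L^{\lambda/\mu}$ with $k=2$ and $\lambda,\mu\in P^+$ is reducible.*

*Proof.* The hypotheses are $W$-invariant. So we may assume $c(\mu+\gamma)=c(\mu+\gamma')$ with $\mu$ deep. Let $N=F^0_{\mu+\tau}(L(\mu))\cong(V\otimes V)_\tau$ and $y=\Omega_{01}$.

The operator $y$ is diagonalizable on $N$. It has a repeated eigenvalue, coming from $L(\mu+\gamma)\otimes V$ and $L(\mu+\gamma')\otimes V$. Hence $\mathbb C[y]v\ne N$.

The element $y+sys+\Omega_{12}$ acts on $N$ by a scalar $t$. Therefore
$$sy=(t-a-y)s-b-Rs.$$
By induction on $m$, we get $sy^mv\in\mathbb C[y]v$. So $\mathbb C[y]v$ is stable under $y$, $s$ and $\Omega_{12}$, and is a proper nonzero $B$-submodule. Apply Lemma 2.1. ∎

*Proof of Theorem 5.1.* Assume (c). The algebras $Z$ and $Z'$ act on $F^0_\lambda(L(\mu))$ by scalars. By Theorem 3.1, $A$ and $B$ have the same image there. Lemmas 2.3 and 2.1 then give (a). Clearly (a) implies (b).

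Assume (b). If $\dim V_\gamma>1$ for some $\gamma$, take $k=1$ and $\mu$ deep. Then $X^{\varepsilon_1}$ acts by a scalar on $\mathcal L^{(\mu+\gamma)/\mu}$, which is therefore reducible. So all weights of $V$ have multiplicity one.

By Howe's classification [Ho, Thm. 4.6.3], the only such pairs outside (I) and (II) are, up to diagram automorphisms:

1. $(A_n,\omega_i)$ with $1<i<n$; $(D_n,\omega_1)$ and $(D_n,\omega_n)$ with $n\ge4$; $(E_6,\omega_1)$; $(E_7,\omega_7)$.
2. $(A_n,m\omega_1)$ with $m,n\ge2$.
3. $(C_3,\omega_3)$.

Let $\mathfrak l$ be a standard Levi subalgebra, and let $V'\subseteq V$ be the $\mathfrak l$-submodule generated by the highest weight vector. The weight spaces of $V'\otimes V'$ are full weight spaces of $V\otimes V$. The nilradical kills $V'$. So on $V'\otimes V'$, the operator $\Omega$ differs by a scalar from the Casimir tensor of $[\mathfrak l,\mathfrak l]$.

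In case 1, choose $\mathfrak l$ so that $V'$ is the vector representation of $D_r$, with $r=3,n,4,5,6$ respectively. In case 2, choose $\mathfrak l$ of type $A_2$ with $V'=S^m\mathbb C^3$. In case 3, take $\mathfrak l=\mathfrak g$.

The table gives weights $\gamma,\gamma'$ of $V'$ in the usual coordinates. It also lists all the summands of $V'\otimes V'$ in which $\gamma+\gamma'$ is a weight.

| | $\gamma$ | $\gamma'$ | a symmetric summand | a skew summand | the third summand |
|---|---|---|---|---|---|
| $D_r$ | $\varepsilon_1$ | $-\varepsilon_1$ | $L(2\varepsilon_1)$ | $L(\varepsilon_1+\varepsilon_2)$ | $L(0)$ |
| $A_2$ | $(m,0,0)$ | $(m-2,1,1)$ | $L(2m,0,0)$ | $L(2m-1,1,0)$ | $L(2m-2,2,0)$ |
| $C_3$ | $(1,1,1)$ | $(0,0,-1)$ | $L(2,2,2)$ | $L(2,2,0)$ | $L(2,0,0)$ |

In each row, $\gamma+\gamma'$ has multiplicity one in the third summand. Choose $a,b$ so that $\Omega=a+bs$ on the first two summands. This gives the form required in Lemma 5.3.

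Also, $\gamma-\gamma'$ is not a multiple of a root, and it equals $\alpha+\beta$ for two roots of equal length. So the hypothesis of Lemma 5.2 holds with $u=\alpha-\gamma$. Lemma 5.3 now contradicts (b) in all three cases. ∎

*Jantzen filtrations*

The Jantzen filtration of $\mathcal M^{\lambda/\mu}$ is the image under $F_\lambda$ of that of $M(\mu)$ [OR, §4]. Write $\mathrm{gr}^j$ for its $j$th layer.

**Corollary 5.4.** *Fix $\lambda$ and $k$. For the pairs* (I)*, the nonzero $\mathcal L^{\lambda/\mu}$ are pairwise nonisomorphic. For the pairs* (II)*, this holds as $\mu$ ranges over one dot orbit.*

*In either case, let $\mu$ be integrally dominant, with integral Weyl group $W^\mu$. Let $w,y\in W^\mu$ be longest in their cosets modulo the stabilizer of $\mu+\rho$. Then each $\mathrm{gr}^j\mathcal M^{\lambda/w\circ\mu}$ is semisimple. If $\mathcal L^{\lambda/y\circ\mu}\ne0$, the composition multiplicities satisfy*
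$$\sum_{j\ge0}\big[\mathrm{gr}^j\mathcal M^{\lambda/w\circ\mu}:\mathcal L^{\lambda/y\circ\mu}\big]\,\mathtt v^{(\ell(y)-\ell(w)-j)/2}=P_{wy}(\mathtt v),$$
*where $P_{wy}$ is the Kazhdan–Lusztig polynomial for $W^\mu$.*

*Proof.* The algebra $Z'$ acts by scalars on $F^0_\lambda(L(\mu)\oplus L(\mu'))$. So does $Z$ if $\mu'\in W\circ\mu$. The first assertions follow from Theorem 3.1 and Lemmas 2.3 and 2.1.

By Beilinson and Bernstein ([BB]; see [OR, (2.6)]), the Jantzen layers of $M(w\circ\mu)$ are semisimple. The multiplicities of $L(y\circ\mu)$ in them satisfy the displayed formula. Apply the exact functor $F_\lambda$ and Theorem 5.1. ∎

*Nonvanishing*

By [OR, Prop. 4.3d and Lemma 4.7], if $\mathcal L^{\lambda/\mu}\ne0$ then

1. $\lambda-\mu$ is a weight of $E$, and
2. $\langle\mu+\rho,\alpha^\vee\rangle\le0$ for every $\alpha>0$ with $\langle\lambda+\rho,\alpha^\vee\rangle=0$.

The standard extremal weight argument for projective functors gives a partial converse.

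**Proposition 5.5.** *If condition 2 holds and $\lambda-\mu$ is an extremal weight of a simple summand $E'$ of $E$, then $\mathcal L^{\lambda/\mu}\ne0$.*

*Proof.* Some indecomposable summand of the projective module $M(\lambda)\otimes E'^*$ has $M(\mu)$ in its Verma flag. Let $L(\mu')$ be the head of this summand. Then $\mathcal L^{\lambda/\mu'}\ne0$. Also $\lambda-\mu'$ is a weight of $E'$, so $|\lambda-\mu'|\le|\lambda-\mu|$.

By BGG reciprocity and strong linkage, $\mu'$ is reached from $\mu$ by steps $\kappa\mapsto\kappa-m\alpha$, with $\alpha>0$ and $m=\langle\kappa+\rho,\alpha^\vee\rangle\in\mathbb Z_{>0}$. Such a step increases $|\lambda-\kappa|^2$ by $2m\langle\lambda+\rho,\alpha\rangle\ge0$. By condition 2, a first step would increase it strictly. Hence $\mu'=\mu$. ∎

The usual tensor product rules show that every dominant weight of $E$ lies in $\Lambda$ in the following cases:

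- the vector representations of types A and C, and their duals;
- the spin representations;
- $\mathfrak{sl}_2$ and $G_2$, when $k\ge2$.

In these cases conditions 1 and 2 are therefore necessary and sufficient. For the vector representation of type B they are not sufficient, as $k=1$ and $\lambda=\mu=0$ shows. We do not give an exact nonvanishing criterion in that case.

*Schur–Weyl duality*

**Theorem 5.6.** *Let $(\mathfrak g,V)$ be in* (I)*, and let $M$ be a highest weight module. The map*
$$K\tilde{\mathcal B}_k\longrightarrow\mathrm{End}_{U_h\mathfrak g}(M\otimes V^{\otimes k})$$
*is onto for all $k$ if and only if $U\mathfrak g\to\mathcal F(M)$ is onto. In particular it is onto for all Verma modules and all quotients of projective Verma modules.*

*For every pair outside* (I)*, surjectivity fails for some finite dimensional simple $M$ and some $k\le2$.*

*Proof.* The algebra $Z$ acts by scalars. By Theorem 3.1 and Lemma 2.1, the cokernel is obtained from (2.2) by extending scalars to $K$. The weights of $\mathcal F(M)$ lie in $Q$. Since $\mathrm{End}\,V$ is a faithful self-dual module for the adjoint group, every simple module for that group occurs in some $(\mathrm{End}\,V)^{\otimes k}$. This proves the equivalence.

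Outside (I) and (II), the last assertion follows from Theorem 5.1. In case (II), apply Lemma 5.2 with $u=0$ to two spin weights that differ by $\varepsilon_1+\varepsilon_2+\varepsilon_3$. Then $X^{\varepsilon_1}$ acts by the same scalar on two summands of $L(\mu)\otimes V$, so surjectivity fails for $k=1$. ∎

## 6. Numerical values of $q$

Let $h_0\in\mathbb C^\times$ and put $q^a=e^{h_0a/2}$. Let $M_q(\mu)$ and $L_q(\mu)$ be the $\mathfrak h^*$-graded Verma and simple modules of $U_q\mathfrak g$, and define $F_\lambda$ as before. Let $\mathbb Q_\lambda$ be the $\mathbb Q$-span of $1$ and the numbers $\langle\lambda,\alpha\rangle$, for $\alpha$ a root. Assume
$$2\pi i/h_0\notin\mathbb Q_\lambda.\tag{6.1}$$
For integral or rational $\lambda$, this says exactly that $q$ is not a root of unity.

**Theorem 6.2.** *Let $(\mathfrak g,V)$ be in* (I) *or* (II)*, assume* (6.1)*, and let $\mu\in\lambda+P$. Then $F_\lambda(L_q(\mu))$ is simple or zero, and has the same dimension as $\mathcal L^{\lambda/\mu}$. The module $F_\lambda(M_q(\mu))$ has the same composition multiplicities as $\mathcal M^{\lambda/\mu}$.*

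*For every other pair, and every $q$ that is not a root of unity, some $F_\lambda(L_q(\mu))$ with $k\le2$ and $\lambda,\mu\in P^+$ is reducible.*

Let $N=F^0_\lambda(M)$, where $M\in\mathcal O$ has weights in $\lambda+P$. Consider the $S_k$-equivariant KZ system with values in $N$,
$$df=\frac h{2\pi i}\sum_{0\le j<l\le k}\Omega_{jl}\,f\;d\log(z_j-z_l),\qquad z_0=0.$$
Its monodromy is a $\tilde{\mathcal B}_k$-module $N(h)$, whose matrices are entire functions of $h$. By the Drinfeld–Kohno theorem ([Dr], [Ka, Ch. XIX]), its Taylor expansion at $h=0$ is isomorphic to $F_\lambda(M)$.

The next proof uses the classical Fuchs relation. A similar degree argument for $\mathfrak{sl}_2$ appears in [Res].

**Lemma 6.3.** *Under* (6.1)*, the submodules of $N(h_0)$ are exactly the $B$-submodules of $N$.*

*Proof.* A $B$-submodule is clearly stable under monodromy. Conversely, take a submodule of dimension $r$, viewed as a space of solutions. Restrict it to a general affine line, which meets the hyperplanes $z_j=z_l$ at distinct points $t_{jl}$.

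The wedge product of a basis is a nowhere zero solution in $\bigwedge^rN$, with scalar monodromy and moderate growth. So it has the form
$$p(t)\prod_{j<l}(t-t_{jl})^{a_{jl}},$$
where $p$ is a vector valued polynomial without zeros.

Put $\theta=h_0/2\pi i$. Comparing leading terms at $t_{jl}$ shows that $a_{jl}$ is an eigenvalue of $\theta\Omega_{jl}$ on $\bigwedge^rN$. Comparing them at infinity shows that $\deg p+\sum a_{jl}$ is an eigenvalue of $\theta\sum\Omega_{jl}$.

The eigenvalues of the $\Omega_{jl}$ and of their sum lie in $\mathbb Q_\lambda$, because $c(\kappa)-c(\kappa')\in\mathbb Q_\lambda$ for $\kappa,\kappa'\in\lambda+P$. Hence $\deg p\in\theta\mathbb Q_\lambda$. By (6.1), $\deg p=0$.

So the subspace of $N$ spanned by the values of the solutions is constant on general lines, and hence constant. It is therefore stable under each $\Omega_{jl}$. Stability under the $T_i$ then gives stability under the $s_i$. ∎

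*Proof of Theorem 6.2.* Let $\mu,\mu'\in\lambda+P$. Suppose $M_q(\mu)$ and $M_q(\mu')$ have the same central character. By the Harish-Chandra theorem for $U_q\mathfrak g$ [Jz2, Ch. 6], there is $w\in W$ such that $q^{\langle\mu'-w\circ\mu,\eta\rangle}=1$ for all $\eta$ in a sublattice of finite index in $Q$. By (6.1), $\mu'=w\circ\mu$.

As in the classical case, it follows that these modules have finite length and that $M_q(\lambda)$ is projective. So $F_\lambda$ is exact, and $\dim F_\lambda(M_q(\mu))=\dim E_{\lambda-\mu}$. Consequently $\dim F_\lambda(M)$ is given by the same function of the character of $M$ as for $\mathfrak g$.

Let $R$ be the principal ideal domain of meromorphic functions of $h$ that are regular at $0$ and at $h_0$. Take the simple module of highest weight $\mu$ over its fraction field. Let $L_R(\mu)$ be the $R$-span of the monomials in the lowering operators applied to a highest weight vector. Its weight spaces are free. It has the character of $L(\mu)$, because the fraction field embeds in $K$. Its specialization $\bar L(\mu)$ at $h_0$ is a highest weight module with the same character. For $\mu\in P^+$ it equals $L_q(\mu)$.

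Form $V_R$ in the same way. The $R$-matrices are defined over $R$. The highest weight vectors of weight $\lambda$ in $L_R(\mu)\otimes V_R^{\otimes k}$ form a $\tilde{\mathcal B}_k$-stable submodule of the weight space, and it is a direct summand over $R$. Over $K$ it gives $\mathcal L^{\lambda/\mu}$. At $h_0$ it gives all of $F_\lambda(\bar L(\mu))$, by the dimension count above.

Let $N=F^0_\lambda(L(\mu))$. The traces of a braid on this summand and on $N(h)$ are meromorphic functions with the same Taylor series at $0$. So they agree at $h_0$. Hence $F_\lambda(\bar L(\mu))$ and $N(h_0)$ have the same composition factors. By Lemmas 6.3 and 2.1 and Theorem 5.1, this proves the last assertion. It also shows that $F_\lambda(\bar L(\mu))$ is simple or zero for the pairs (I) and (II).

For these pairs we claim that $\bar L(\mu)=L_q(\mu)$. Suppose that $L_q(\mu')$ is a second composition factor. Choose $\lambda'\in\mu+Q$ with $\lambda'-\mu$ sufficiently far inside the dominant chamber. Then $\lambda'$ is integrally dominant, it satisfies (6.1), and $\lambda'-\mu'\in P^+$.

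For a sufficiently large and divisible $k'$, the module $V^{\otimes k'}$ contains both $L(\lambda'-\mu)$ and $L(\lambda'-\mu')$. Products of highest weight vectors show that the corresponding functor $F_{\lambda'}$ kills neither $L_q(\mu)$ nor $L_q(\mu')$. This contradicts the simplicity of $F_{\lambda'}(\bar L(\mu))$, and proves the claim.

It follows that $[M_q(\mu):L_q(\mu')]=[M(\mu):L(\mu')]$. Finally, Lemma 6.3 applied to the graph of an isomorphism shows that nonisomorphic $B$-modules have nonisomorphic monodromy. So distinct composition factors of $M_q(\mu)$ that survive $F_\lambda$ remain distinct. ∎

## 7. Examples

*Affine BMW algebras*

For the vector representations of types B and C, the braid action on $M(\mu)\otimes V^{\otimes k}$ factors through an affine BMW algebra [OR, Thm. 6.17c]. Theorem 5.1 and Corollary 5.4 give the composition factors of all its standard modules $\mathcal M^{\lambda/\mu}$. There is no restriction relating $k$ to the rank of $\mathfrak g$.

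*A reducible module in type $C_3$*

Let $V=L(\omega_3)$ and $k=2$. For large $m$, put $\mu=(3m-1,2m,m)$ and $\lambda=(3m,2m,m+1)$. Then $\dim\mathcal L^{\lambda/\mu}=6$. The two intermediate weights $\kappa=(3m,2m-1,m+1)$ and $\kappa=(3m-1,2m+1,m)$ both have
$$|\kappa+\rho|^2=14m^2+26m+14.$$
By the proof of Lemma 5.3, $\mathcal L^{\lambda/\mu}$ is reducible.

*Condition (6.1) cannot be dropped*

Let $\mathfrak g=\mathfrak{sl}_2$, $V=L(\alpha)$ and $k=2$, with $q$ not a root of unity. Choose $\lambda=\mu$ with $q^{2\langle\mu+\rho,\alpha\rangle}=-1$. Then $M_q(\mu)$ is simple and $M_q(\mu)\otimes V$ is semisimple. The element $X=X^{\varepsilon_1}$ acts by the same scalar on $M_q(\mu+\alpha)$ and $M_q(\mu-\alpha)$.

The module $F_\lambda(M_q(\mu))$ has dimension three. Let $v$ be the vector in it that comes from the trivial summand of $V\otimes V$. The element $XT_1XT_1$ acts by a scalar, and $T_1-T_1^{-1}$ acts by $q^2-q^{-2}$ modulo $\mathbb Cv$. As in Lemma 5.3, $\mathbb C[X^{\pm1}]v$ is a proper nonzero submodule.
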